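\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[An almost quadratic threshold for maximum $h$-scattered subspaces]{Maximum $h$-scattered subspaces of $V(r,q^n)$\\ for $r$ almost quadratic in $h$}
\author{Claude}
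\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $n$ be a sufficiently large multiple of $h+1$. We prove that $V(r,q^n)$
contains a maximum $h$-scattered $\F_q$-subspace for every prime power $q$ and
every $r>58(h+1)^2(1+\ln(h+1))$. The general thresholds in the literature grow
linearly with $n$. Our subspaces are images of a skew polynomial of degree
$O(h\log h)$, and the main step is an independence theorem for generic skew
polynomials over difference fields. We also prove that the exponent $2$ is
optimal for polynomials of bounded degree: if $r<h(h+1)$ is coprime to $h+1$,
and $n/(h+1)$ and $q$ are large primes, then no such polynomial maps
$\F_{q^{rn/(h+1)}}$ onto a maximum $h$-scattered subspace of $\F_{q^{rn}}$.
For arbitrary large $n$ the existence threshold is multiplied by
$(h+1)/\gcd(n,h+1)$. As a consequence, for every fixed minimum distance,
$\F_{q^n}$-linear MRD codes exist in all admissible lengths above a bound
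linear in $n$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Write $V(r,q^n)$ for a vector space of dimension $r$ over $\F_{q^n}$, and let
$1\le h<\min\{r,n\}$. A spanning $\F_q$-subspace $U$ is $h$-scattered when
$\dim_{\F_q}(U\cap W)\le h$ for all $\F_{q^n}$-subspaces $W$ of dimension $h$.
Such a subspace has dimension at most $rn/(h+1)$, by results of Blokhuis and
Lavrauw \cite{BL} for $h=1$ and of Csajb\'ok, Marino, Polverino and Zullo
\cite{CMPZ21} in general. It is \emph{maximum} in the case of equality. We call
$r$ \emph{admissible} if $h+1$ divides $rn$. Maximum $h$-scattered subspaces
are the geometric form of $\F_{q^n}$-linear maximum rank distance (MRD) codes
of length at least $n$ \cite{ZZ,MNT}. Their existence for all admissible $r$
is the long-length case of the linear MRD conjecture
\cite[Conjecture~4.2]{NZ}.

Direct sums settle the problem when $h+1$ divides $r$ \cite{CMPZ21}. The case
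$h=1$ was completed in \cite{BBL,BGMP,CMPZ17}, and the case $h=n-3$ follows by
duality \cite{CMPZ21}. Bartoli, Ghiandoni, Giannoni, Marino and Neri
\cite{BGGMN} settled $(n,h)=(6,2)$. For $r\ge5$ coprime to $6$ they used the
image of $\F_{q^{2r}}$ under a binomial $x+ax^{q^r}$ with $a\in\F_{q^{6r}}$,
and this construction is our starting point. Giannoni and Neri \cite{GN} then
proved existence, by a probabilistic argument, for $n\ge h+2$ and all
admissible
\begin{equation}\label{eq:GN}
 r\ge\frac{h+1}{\gcd(n,h+1)}\bigl(h(n-h-2)+1\bigr).
\end{equation}
Giannoni \cite{Gi} gave explicit examples, above a comparable bound, as images
of sums of iterates of a semilinear map. Both bounds tend to infinity with
$n$. For fixed $r$ and $h$ they therefore cover only finitely many extension
degrees.

In this paper we treat large extension degrees. Throughout, we put
\[
 t=h+1,\qquad H_k=1+\tfrac12+\dots+\tfrac1k,\qquad H_0=0,
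\]
so that $H_t\le1+\ln t$.

\begin{theorem}\label{thm:main}
For every $h\ge1$ there is an integer $n_0(h)$ with the following property.
Let $q$ be a prime power and let $n\ge n_0(h)$. Then $V(r,q^n)$ contains a
maximum $h$-scattered subspace for every admissible
\[
 r>\frac{t}{\gcd(n,t)}\cdot58\,t^2H_t .
\]
In particular, if $t$ divides $n$, this holds for every $r>58\,t^2H_t$.
\end{theorem}
\begin{proof}
Put $a=t/\gcd(n,t)$. Then $a$ divides $r$ and $t$ divides $an$.
Theorem~\ref{thm:upper} below gives a maximum $h$-scattered subspace of
$V(r/a,q^{an})$. By Lemma~\ref{lem:criterion} it remains maximum $h$-scattered
when the scalars are restricted to $\F_{q^n}$.
\end{proof}

Together with \eqref{eq:GN} for $n<n_0(h)$, this leaves only finitely many
values of $r$ open for each $h$, uniformly in $q$ and $n$.

The subspaces that we use belong to the family studied in \cite{Gi}. Let
$n=tb$, let $P$ be a semilinear map of $\F_{q^b}^r$, and put
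\begin{equation}\label{eq:family}
 U=\Bigl\{\sum_{j=0}^D\omega_jP^j(x):x\in\F_{q^b}^r\Bigr\}
 \subseteq\F_{q^n}^r,\qquad \omega_0,\dots,\omega_D\in\F_{q^n}.
\end{equation}
In \cite{Gi} the degree $D$ grows with $n$. We show that it can be taken
almost linear in $h$.

\begin{theorem}\label{thm:upper}
Let $D=\lfloor58\,tH_t\rfloor$ and let $b$ be sufficiently large in terms of
$h$. For every prime power $q$ there are $\omega_0,\dots,\omega_D\in\F_{q^n}$
such that, for every $r>tD$ and a suitable $P$, the subspace \eqref{eq:family}
is maximum $h$-scattered.
\end{theorem}

When $\gcd(r,n)=1$, the subspaces of Theorem~\ref{thm:upper} can be written as
\begin{equation}\label{eq:poly}
 \Bigl\{\sum_{j=0}^Da_j\sigma^j(x):x\in\F_{q^{rb}}\Bigr\}\subseteq\F_{q^{rn}},
 \qquad a_j\in\F_{q^{rn}},\quad
 \langle\sigma\rangle=\Gal(\F_{q^{rb}}/\F_{q^r}).
\end{equation}
The binomials of \cite{BGGMN} are the case $(t,b,D)=(3,2,1)$. Our second
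result shows that, for polynomials of bounded degree, a threshold of order
$h^2$ is necessary.

\begin{theorem}\label{thm:lower}
Let $h\ge2$, $D\ge1$ and $h<r<h(h+1)$, with $\gcd(r,t)=1$. Let $n=tb$, where
$b>(rt^2D^2+2)^2$ is prime. For all sufficiently large primes $q$, no subspace
of the form \eqref{eq:poly} is maximum $h$-scattered in $V(r,q^n)$.
\end{theorem}

Within this class the threshold is thus determined up to a factor
$O(\log h)$. For $h=2$ the excluded dimensions are $r=4$ and $r=5$, exactly
the two that had to be constructed in \cite{BGGMN}.
Theorem~\ref{thm:lower} makes no claim about subspaces of other forms.

For Theorem~\ref{thm:upper} we need a skew polynomial $G=\sum\omega_j\tau^j$
such that $c_1G,\dots,c_tG$ are independent over $\F_{q^b}[\tau]$ whenever
$c_1,\dots,c_t$ are independent over $\F_q$. We prove that a generic $G$ has
this property. The difficulty is that the $c_i$ may depend on $G$. We read a
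relation as a linear recurrence and treat all its earlier steps as constants.
The current step then imposes a number $\Gamma$ of conditions on the
$\omega_j$, and leaves a number $\Delta$ of free parameters in the $c_i$.
Genericity gives $\Gamma\le\Delta$. Differentiating with respect to the free
parameters gives $\Gamma>\Delta$.

For Theorem~\ref{thm:lower} we solve the same kind of recurrence by transfer
matrices of size at least $h(h+1)$. They generate a product of special linear
groups, which has a dense orbit on $r$-tuples of vectors when $r<h(h+1)$. This
orbit produces an absolutely irreducible variety of relations, and hence a
relation over $\F_q$.

Section~\ref{sec:prelim} collects two elementary facts.
Sections~\ref{sec:family} to~\ref{sec:count} prove Theorem~\ref{thm:upper},
and Sections~\ref{sec:small} and~\ref{sec:irreducible} prove
Theorem~\ref{thm:lower}. The consequences for codes are in
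Section~\ref{sec:codes}, and some questions are in Section~\ref{sec:open}.

\section{Direct sums and conjugate subspaces}\label{sec:prelim}

The following criterion is \cite[Lemma~2.1]{Gi}; see also
\cite[Section~2]{GN}. We recall the argument.

\begin{lemma}\label{lem:criterion}
An $\F_q$-subspace $U$ of $V(r,q^n)$ of dimension $rn/t$ is maximum
$h$-scattered if and only if the sum $c_1U+\dots+c_tU$ is direct for all
$\F_q$-independent $c_1,\dots,c_t\in\F_{q^n}$.
\end{lemma}
\begin{proof}
The sums are all direct exactly when the kernel of
$\F_{q^n}\otimes_{\F_q}U\to V(r,q^n)$ contains no nonzero tensor of rank at
most $t$. This also says that any $t$ vectors of $U$ which are independent
over $\F_q$ are independent over $\F_{q^n}$, which is the required bound on
intersections. Such a direct sum has dimension $rn$, so $U$ then spans the
ambient space.
\end{proof}

Field automorphisms act on vectors entrywise, and $x\cdot y$ denotes the
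standard bilinear form.

\begin{lemma}\label{lem:moore}
Let $\sigma$ be an automorphism of a field $L$, with fixed field $F$. Let
$N\le L^p$, let $N^0$ be the $L$-span of $N\cap F^p$, and put
$w=\dim(N/N^0)+1$.
\begin{enumerate}
\item We have $N\cap\sigma N\cap\dots\cap\sigma^{w-1}N=N^0$. In particular, if
the entries of $c\in L^p$ are $F$-independent, then
$\sigma c,\dots,\sigma^pc$ is a basis of $L^p$.
\item Let $A\le L^p$ and $s=\dim A/(A\cap N^0)$. Among any $M$ consecutive
integers $j$, at least $(M-w)s/(s+w)$ satisfy $A\not\subseteq\sigma^jN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N^{(i)}=N\cap\dots\cap\sigma^{i-1}N$, so that
$N^{(i+1)}=N^{(i)}\cap\sigma N^{(i)}$. If $N^{(i+1)}=N^{(i)}$, this space is
$\sigma$-stable. Its reduced echelon basis then lies in $F^p$, so it equals
$N^0$. Hence $N^{(w)}=N^0$. Taking $N=c^\perp$ gives the rest of (1).

For (2), assume $s\ge1$ and $M\ge w$, and put
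$d_i=\dim N^{(i)}/N^{(i+1)}$. Then $d_1+\dots+d_{w-1}=w-1$. Call $j$ visible
if $A\not\subseteq\sigma^jN$. If $j$ is not visible, the spaces
$A\cap\sigma^jN^{(i)}$, $1\le i\le w$, descend from $A$ to $A\cap N^0$. The
$i$-th quotient has dimension at most $d_i$, and it is zero unless $j+i$ is
visible. Thus $s\le\sum_{j+i\text{ visible}}d_i$. Let $v$ of our $M$ integers
be visible. Summing over the non-visible $j$ among the first $M-w+1$ gives
$s(M-w+1-v)\le v(w-1)$, and (2) follows.
\end{proof}

\section{The skew-polynomial family}\label{sec:family}

Let $L$ be a field with an automorphism $\sigma$, and let $F$ be its fixed
field. Let $F\subseteq K\subseteq L$ be a subfield with $\sigma K=K$ and
$[L:K]=t$. Fix a $K$-basis $\theta_1=1,\theta_2,\dots,\theta_t$ of $L$.
\emph{Coordinates} always refer to this basis. Let $L[\tau]$ be the skew
polynomial ring with $\tau a=\sigma(a)\tau$, and put $R=K[\tau]$. Then
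$L[\tau]=\bigoplus_k\theta_kR$.

We call $G=\sum_{j=0}^D\omega_j\tau^j\in L[\tau]$ \emph{faithful} if, for all
$F$-independent $c_1,\dots,c_t\in L$, the equation
\begin{equation}\label{eq:relation}
 \sum_ic_iGu_i=0,\qquad u_i\in R,
\end{equation}
has only the zero solution. Writing $c_iG=\sum_k\theta_kM_{ki}$, this means
that the $t\times t$ matrix $M$ is injective on $R^t$. Its entries have degree
at most $D$.

A faithful polynomial gives maximum subspaces after reduction modulo a central
irreducible polynomial. This device appears in \cite{Sh}, and the modules used
below are the irreducible semilinear maps of \cite{Gi}.

\begin{proposition}\label{prop:special}
Let $F=\F_q$, $K=\F_{q^b}$ and $L=\F_{q^n}$. If $G$ is faithful and $r>tD$,
then \eqref{eq:family} is maximum $h$-scattered for a suitable $P$.
\end{proposition}
\begin{proof}
Identify $K^r$ with $S=K\otimes_F\F_{q^r}$. Since $S$ is a product of finite
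fields, the norm $S^*\to\F_{q^r}^*$ is onto. Choose $s\in S^*$ whose norm has
minimal polynomial $\pi$ of degree $r$ over $F$, and put
$P=s(\sigma\otimes1)$. Letting $\tau$ act as $P$ makes $S$ a left $R$-module.
The central element $z=\tau^b$ acts as the norm of $s$, so $\pi(z)S=0$.

Fix $F$-independent $c_1,\dots,c_t$ and consider the right $R$-module
$Q=R^t/MR^t$. For every $e$, the matrix $M$ embeds the vectors of degree at
most $e$ in those of degree at most $e+D$, with codimension $tD$ over $K$.
Hence $\dim_KQ\le tD<r$.

On $Q/Q\pi(z)$ the element $\tau$ acts bijectively and semilinearly, and it
commutes with $z$. The minimal polynomial of $z$ over $K$ on this space
therefore has coefficients in $F$. It divides $\pi$ and has degree less than
$r$, so the space is zero. Thus $M$ has a right inverse modulo $\pi(z)$, and
it is bijective on $S^t$. This says that
\[
 S^t\longrightarrow L\otimes_KS,\qquad
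 (x_i)\longmapsto\sum_ic_i\sum_j\omega_jP^j(x_i)
\]
is bijective. Hence $\dim_{\F_q}U=rb$ and Lemma~\ref{lem:criterion} applies.
\end{proof}

If $\gcd(r,n)=1$, then $S=\F_{q^{rb}}$ and $L\otimes_KS=\F_{q^{rn}}$, and we
obtain the form \eqref{eq:poly}.

Return to general fields. Let $k_0\subseteq K$ be a subfield with
$\sigma k_0=k_0$ which contains the coordinates of all $\theta_i\theta_j$ and
$\sigma(\theta_i)$. We call $G$ \emph{generic} if the elements $\sigma^i(y)$
are algebraically independent over $k_0$, where $i\ge0$ and $y$ runs over the
$t(D+1)$ coordinates of $\omega=(\omega_0,\dots,\omega_D)$.

\begin{theorem}\label{thm:generic}
If $D\ge\lfloor58\,tH_t\rfloor$, then every generic $G$ is faithful.
\end{theorem}

The proof is completed in Section~\ref{sec:count}. Until then we assume that
$G$ is generic and not faithful. Note that $K$ is infinite.

\section{The recurrence attached to a relation}\label{sec:recurrence}

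Choose a nontrivial relation \eqref{eq:relation} with the least possible
number $p\le t$ of terms. Then both $c=(c_1,\dots,c_p)$ and
$u=(u_1,\dots,u_p)$ have $F$-independent entries.

For a finitely supported sequence $x=(x_j)_{j\ge0}$ of vectors of $K^p$, put
\[
 \Phi(x)=\sum_{j=0}^D\omega_j\,(c\cdot x_j)\in L,\qquad
 (Tx)_j=\sigma^{-1}(x_{j+1}).
\]
Consider the $K$-spaces
\[
 \cS=\{x:\Phi(T^ix)=0\text{ for all }i\ge1\},\qquad \cK=\cS\cap\ker\Phi.
\]
Thus $x\in\cS$ if and only if $Tx\in\cK$. Write $u=\sum_kv_k\tau^k$ with
$v_k\in K^p$, and define $x^{(e)}_j=\sigma^j(v_{e-j})$. Then
$Tx^{(e)}=x^{(e-1)}$, and $\Phi(x^{(e)})$ is the coefficient of $\tau^e$ in
\eqref{eq:relation}. Hence $x^{(e)}\in\cK$ for every $e$.

For a nonzero $F$-subspace $B\le F^p$ and $j\ge0$, put
\begin{align*}
 \cS_j&=\{x\in\cS:\beta\cdot x_i=0\text{ for all }\beta\in B,\ i<j\},
 &\cK_j&=\cS_j\cap\cK,\\
 N_j&=\{y\in KB:y\cdot x_j=0\text{ for all }x\in\cS_j\},
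 &\kappa_j&=\dim_KN_j.
\end{align*}
The subspace $B$ will be chosen in Section~\ref{sec:count}.

\begin{lemma}\label{lem:layers}
For every $j\ge0$ the following hold.
\begin{enumerate}
\item $T\cS_{j+1}=\cK_j$ and $\sigma N_j\subseteq N_{j+1}$.
\item $\kappa_j<\dim_FB$.
\item $\dim_K\Phi(\cS_j)\le t-1-\kappa_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $T\cS_{j+1}\subseteq\cK_j$, and $y\in\cK_j$ is the image of
$(0,\sigma y_0,\sigma y_1,\dots)\in\cS_{j+1}$. The second assertion of (1)
follows from $T\cS_{j+1}\subseteq\cS_j$.

For $0\ne\beta\in B$ the polynomial $\beta\cdot u$ is nonzero. If $e$ is the
largest of the degrees of these polynomials, then
$x^{(e+j)}\in\cS_j\setminus\cS_{j+1}$. Since
$\dim\cS_j/\cS_{j+1}=\dim B-\kappa_j$, this proves (2).

The map $T$ induces a semilinear bijection
$\cS_{j+1}/\cS_{j+2}\to\cK_j/\cK_{j+1}$. As $\Phi(\cS_j)\cong\cS_j/\cK_j$, we
get $\dim\Phi(\cS_j)-\dim\Phi(\cS_{j+1})=\kappa_{j+1}-\kappa_j$. The entry
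$x_0$ is unrestricted in $\cS$, so $\kappa_0=0$ and
\[
 \dim\Phi(\cS_j)=\dim\Phi(\cS)-\kappa_j.
\]
For $B=F^p$ and $j=D+1$ the left-hand side vanishes. By (2) this gives
$\dim\Phi(\cS)\le p-1$, and (3) follows for every $B$.
\end{proof}

For $a\in L^p$, a space $\mathcal Y$ of sequences and a set of integers
$I\subseteq[0,D]$, put
\[
 a[\mathcal Y]_I=\{(a\cdot x_j)_{j\in I}:x\in\mathcal Y\}\subseteq L^I.
\]
This is a $K$-space. We write $\rk a[\mathcal Y]_I$ for the dimension of its
$L$-span, and we omit $I$ when $I=[0,D]$. The next lemma lets us pass from
$\cK_j$ to some $\cS_i$ at a bounded cost.

\begin{lemma}\label{lem:shift}
Let $[j,j+\ell-1]\subseteq[0,D]$ with $\ell>2t$, and put
$\gamma=\rk c[\cK_j]$. There is a subinterval $I$ with $\ell-2t$ elements,
whose least element $i$ satisfies $\rk c[\cS_i]_I\le2\gamma$.
\end{lemma}
\begin{proof}
Let $I_i$ be the interval with $\ell-2t$ elements starting at $i$, and let
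$f(i)$ be the $K$-dimension of the restriction $\cS_i|_{I_i}$. For
$1\le k\le p$ we have $T^k\cS_{j+t}\subseteq\cK_j$ and
\[
 \sigma^k(c)\cdot x_m=\sigma^k\bigl(c\cdot(T^kx)_{m-k}\bigr)\qquad(m\in I_{j+t}).
\]
Therefore $\rk\sigma^k(c)[\cS_{j+t}]_{I_{j+t}}\le\gamma$. The vectors
$\sigma^k(c)$ form a basis of $L^p$ by Lemma~\ref{lem:moore}, so
$f(j+t)\le p\gamma\le t\gamma$.

By Lemma~\ref{lem:layers}(1), the subspace $\cK_i|_{I_i}$ of $\cS_i|_{I_i}$
has dimension $f(i+1)$. For one of the $t$ indices $i\in[j+t,j+2t-1]$ its
codimension $f(i)-f(i+1)$ is at most $\gamma$. For this $i$,
\[
 \rk c[\cS_i]_{I_i}\le\rk c[\cK_i]_{I_i}+\gamma\le2\gamma.\qedhere
\]
\end{proof}

\section{Bounds on the transcendence degree}\label{sec:bounds}

Adjoining a vector over $L$ to a subfield of $K$ will mean adjoining the
coordinates of its entries. Let $y$ be the tuple of all coordinates of $c$ and
$\omega$, and put
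\[
 k_1=k_0(\sigma y,\sigma^2y,\dots).
\]
The condition $\Phi(T^ix)=0$ reads
$\sum_j\sigma^i(\omega_jc)\cdot x_{i+j}=0$. Hence $\cS$ and every $\cS_j$ are
defined by linear equations over $k_1$, and they have bases with entries in
$k_1$. Define
\[
 \Delta=\td\bigl(k_1(c)/k_1\bigr),\qquad
 \Gamma=t(D+1)-\td\bigl(k_1(c,\omega)/k_1(c)\bigr).
\]
The next lemma is the usual computation of a transformal transcendence degree
\cite{Co}.

\begin{lemma}\label{lem:entropy}
We have $\Gamma\le\Delta$.
\end{lemma}
\begin{proof}
Let $d_m$ be the transcendence degree of $y$ over
$k_0(\sigma y,\dots,\sigma^my)$. This sequence is nonincreasing, and its
eventual value is $d=\td(k_1(y)/k_1)$. Since $\sigma k_0=k_0$, the field
$k_0(y,\dots,\sigma^{m-1}y)$ has transcendence degree $d_0+\dots+d_{m-1}$ over
$k_0$. By genericity this is at least $mt(D+1)$ for every $m$. Thus
$d\ge t(D+1)$, while $d=\Delta+t(D+1)-\Gamma$.
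\end{proof}

We now bound $\Gamma$ from below in two ways.

\begin{lemma}\label{lem:gain}
\begin{enumerate}
\item We have $\dim_Kc[\cS]\le\Gamma+t$.
\item Let $j_1<\dots<j_m$, and put $\gamma_i=\rk c[\cK_{j_i}]$ and
$\gamma_{m+1}=0$. Then
\[
 \sum_{i=1}^m(\kappa_{j_i}+1)(\gamma_i-\gamma_{i+1})\le\Gamma.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:layers}(3), some nonzero $K$-linear functional $\lambda$
on $L$ vanishes on $\Phi(\cS)$. Adjoin its $t$ coefficients to $k_1(c)$. As
$x$ runs over a basis of $\cS$ with entries in $k_1$, the equations
$\lambda(\sum_j\omega_j(c\cdot x_j))=0$ are linear in the coordinates of
$\omega$, with coefficients in the new field. Their rank is $\dim_Kc[\cS]$,
because the pairing $\lambda(v\cdot v')$ on $L^{D+1}$ is nondegenerate. Hence
$t(D+1)-\Gamma\le t+t(D+1)-\dim_Kc[\cS]$.

(2) Take a basis of $\cS_j$ with entries in $k_1$, and select members of it
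which map to a basis of $\Phi(\cS_j)$. Subtracting a suitable combination of
these from each of the other members gives a basis of $\cK_j$. By
Lemma~\ref{lem:layers}(3), the entries of each vector of this basis generate a
field of transcendence degree at most $t-1-\kappa_j$ over $k_1$.

For $i=m,\dots,1$ in turn, choose $\gamma_i-\gamma_{i+1}$ such vectors
$x\in\cK_{j_i}$, so that all the resulting vectors
$(c\cdot x_j)_{0\le j\le D}$ are $L$-independent. Adjoin their entries to
$k_1(c)$. Over the new field, the equations $\Phi(x)=0$ give $t\gamma_1$
independent linear conditions on the coordinates of $\omega$. Therefore
\[
 t(D+1)-\Gamma\le\sum_i(t-1-\kappa_{j_i})(\gamma_i-\gamma_{i+1})
 +t(D+1)-t\gamma_1,
\]
which is the assertion.
\end{proof}

\section{Derivations and the parameter count}\label{sec:count}

For a $k_1$-derivation $\partial:k_1(c)\to K$, let $\partial c\in L^p$ be
obtained by applying $\partial$ to the coordinates of $c$. Let $\cT$ be the
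$K$-space of all vectors $\alpha c+\partial c$ with $\alpha\in K$. In every
characteristic the derivations form a space of dimension at least $\Delta$,
and $\partial$ is determined by $\partial c$. Thus
\begin{equation}\label{eq:tangent}
 \dim_K\cT\ge\max\{1,\Delta\}.
\end{equation}

\begin{lemma}\label{lem:derivative}
For $a\in\cT$, $i\ge0$ and $I\subseteq[0,D]$,
\[
 \rk a[\cS_i]_I\le2\rk c[\cS_i]_I,\qquad \dim_Ka[\cS]\le2\dim_Kc[\cS].
\]
\end{lemma}
\begin{proof}
Let $a=\alpha c+\partial c$. Acting on coordinates, $\partial$ extends to a
derivation from the field $L'=\bigoplus_kk_1(c)\theta_k$ to $L$. Let $Y$ be
the matrix with rows $(c\cdot x_j)_{j\in I}$, where $x$ runs over a basis of
$\cS_i$ with entries in $k_1$. Write $Y=Y_1Y_2$ over $L'$, with inner
dimension $\rk Y$. The corresponding matrix for $a$ is
\[
 \alpha Y+\partial Y=(\alpha Y_1+\partial Y_1)Y_2+Y_1\,\partial Y_2,
\]
which has rank at most $2\rk Y$. The same argument for the matrix of
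coordinates of $Y$, over $k_1(c)$, gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $B\le F^p$ put $\cT_B=\cT\cap LB$. Choose $B\ne0$ so that
\[
 \eta=\frac{\dim_K\cT_B}{tH_{\dim B}}
\]
is maximal. Lemma~\ref{lem:entropy} and \eqref{eq:tangent} give
\begin{equation}\label{eq:eta}
 \eta>0,\qquad\Gamma\le\dim_K\cT\le tH_t\,\eta.
\end{equation}
We use the notation of Section~\ref{sec:recurrence} for this $B$. The sequence
$\kappa_j$ is nondecreasing, and $\kappa_j<t$. Partition $[0,D]$ into the
interval $J_*$ on which $\kappa_j+1<\eta/2$ and the intervals
\[
 J_m=\{j\in[0,D]\setminus J_*:2^m\le\kappa_j+1<2^{m+1}\}.
\]
We consider only those $m$ for which $J_m$ is nonempty. There are at most
$1+\lfloor\log_2t\rfloor\le2H_t-1$ of them.

We first bound $|J_*|$. Write $a\in\cT_B$ as $\sum_k\theta_ka_k$ with
$a_k\in KB$, and view it as a $t\times\dim B$ matrix over $K$. By Flanders'
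theorem \cite{Fl,Me}, a space of such matrices of rank at most $\rho$ has
dimension at most $\rho t$. As $\dim\cT_B\ge t\eta$, there is $a\in\cT_B$ for
which the $a_k$ span a space of dimension at least $\eta$. For $j\in J_*$ we
then have
\[
 \dim_K\{a\cdot x_j:x\in\cS_j\}\ge\eta-\kappa_j>\eta/2,
\]
while $a\cdot x_i=0$ for $x\in\cS_j$ and $i<j$. By
Lemmas~\ref{lem:derivative} and~\ref{lem:gain}(1),
\[
 |J_*|\,\eta/2\le\dim_Ka[\cS]\le2(\Gamma+t).
\]
If $J_*$ is nonempty, then $\eta>2$. So \eqref{eq:eta} yields
\begin{equation}\label{eq:head}
 |J_*|\le4tH_t+2t.
\end{equation}

Next let $j_m=\min J_m$ and $\gamma_m=\rk c[\cK_{j_m}]$. We claim that
\begin{equation}\label{eq:claim}
 2^m\gamma_m\ge\frac{\eta}{24}\,(|J_m|-3t).
\end{equation}
We may assume $|J_m|>3t$. By Lemmas~\ref{lem:shift} and~\ref{lem:derivative},
there is an interval $I\subseteq J_m$ with $|J_m|-2t$ elements and least
element $i$ such that
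\begin{equation}\label{eq:four}
 \rk a[\cS_i]_I\le4\gamma_m\qquad\text{for all }a\in\cT.
\end{equation}
Put $j^*=\max J_m$, $\kappa=\kappa_{j^*}$ and $B'=N_{j^*}\cap F^p\le B$. We
apply Lemma~\ref{lem:moore} to $N=LN_{j^*}$ and $A=L\cT_B$. Here $N^0=LB'$ and
$w=\kappa+1-\dim B'\le t$. The space $\cT_B/\cT_{B'}$ embeds in
$A/(A\cap N^0)$, which has $K$-dimension $ts$. The maximality of $\eta$ and
the inequality $\dim B\ge\kappa+1$ give
\[
 s\ge\eta\,(H_{\kappa+1}-H_{\dim B'})\ge\frac{\eta w}{\kappa+1}.
\]
Since $\eta\le2(\kappa+1)$, it follows that
\[
 \frac{s}{s+w}\ge\frac{\eta}{\eta+\kappa+1}\ge\frac{\eta}{3(\kappa+1)}
 \ge\frac{\eta}{6\cdot2^m}.
\]
For $j\in I$ we have $LN_j\subseteq\sigma^{j-j^*}N$ by
Lemma~\ref{lem:layers}(1). Hence $\cT_B\not\subseteq LN_j$ for at least
$(|J_m|-3t)\eta/(6\cdot2^m)$ indices $j\in I$. As $K$ is infinite, a single
$a\in\cT_B$ lies outside all these spaces $LN_j$. For each such $j$ there is
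$x\in\cS_j\subseteq\cS_i$ with $a\cdot x_j\ne0$, and $a\cdot x_{j'}=0$ for
$j'<j$. These sequences give $L$-independent vectors of $a[\cS_i]_I$, and
\eqref{eq:four} implies \eqref{eq:claim}.

Apply Lemma~\ref{lem:gain}(2) to the indices $j_m$, using
$\kappa_{j_m}+1\ge2^m$. Summation by parts gives
$\Gamma\ge\frac12\sum_m2^m\gamma_m$. By \eqref{eq:claim} and \eqref{eq:eta},
\[
 \sum_m(|J_m|-3t)\le48\,\Gamma/\eta\le48\,tH_t.
\]
Together with \eqref{eq:head}, this gives
\[
 D+1\le(4tH_t+2t)+48\,tH_t+3t(2H_t-1)<58\,tH_t,
\]
contrary to the hypothesis on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:special}, it suffices to find a faithful $G$ of
degree at most $D$ for some generator $\sigma$ of $\Gal(\F_{q^n}/\F_q)$.

We first note that a polynomial which is not faithful satisfies a nontrivial
relation \eqref{eq:relation} with $\deg u_i\le tD$. Indeed, $M$ is singular
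over the division ring of fractions of $R$, so one of its rows is a left
combination of the others. On vectors of degree at most $e=tD$, the other rows
impose at most $(t-1)(e+D+1)<t(e+1)$ linear conditions over $K$. Faithfulness
is therefore a first-order property of $\omega$ in the structure
$(L,K,\sigma)$.

Suppose that the assertion fails for a sequence $(q_\nu,b_\nu)$ with
$b_\nu\to\infty$. Choose integers $s_\nu$ coprime to $tb_\nu$ with
$s_\nu\to\infty$ and $s_\nu/b_\nu\to0$. This is possible because, for large
$b$, there are more than $\log_2(tb)$ primes between $b^{1/4}$ and $b^{1/2}$.
Let $\sigma_\nu$ be the $q_\nu^{s_\nu}$-th power map, and let $(L,K,\sigma)$
be a nonprincipal ultraproduct of the corresponding finite structures. By
\L o\'s's theorem it has no faithful polynomial of degree at most $D$.

Choose $k_0$ countable. Consider a nonzero polynomial over $K$, of degree $d$,
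in variables $Y_{l,i}$ with $1\le l\le t(D+1)$ and $0\le i\le m$. For large
$\nu$ we have $q_\nu^{s_\nu}>d$ and $(m+1)s_\nu\le b_\nu$. For almost all
$\nu$, the substitution $Y_{l,i}=Y_l^{q_\nu^{is_\nu}}$ therefore turns its
$\nu$-th component into a nonzero polynomial of degree less than
$q_\nu^{b_\nu}$, which is nonzero somewhere on the finite field. So the given
polynomial is nonzero at a point $(\sigma^iy_l)$ with $y_l\in K$. The same
holds for finitely many polynomials simultaneously, by taking their product.
Since the ultraproduct is $\aleph_1$-saturated, it holds for all nonzero
polynomials over $k_0$ simultaneously. Thus a generic $G$ exists, and
Theorem~\ref{thm:generic} gives a contradiction.
\end{proof}

\section{Polynomials of bounded degree in small dimensions}\label{sec:small}

Fix $h,D,r,b$ as in Theorem~\ref{thm:lower}, and suppose that its conclusion
fails for infinitely many primes $q$. Let $F$ be a nonprincipal ultraproduct
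of these fields $\F_q$. It has characteristic zero, and every absolutely
irreducible variety over $F$ has an $F$-point \cite{Ax}. Let $V$ be the cyclic
extension of $F$ of degree $btr$, and let $K,L,E$ be its subfields of degrees
$b,bt,br$. By Lemma~\ref{lem:criterion} there are a generator $\sigma$ of the
subgroup of order $b$ of $\Gal(V/F)$ and a polynomial
$f=\sum_{j=0}^da_j\tau^j\in V[\tau]$, with $d\le D$ and $\tau$ acting as
$\sigma$, such that
\begin{equation}\label{eq:star}
 E^t\longrightarrow V,\quad(x_i)\longmapsto\sum_ic_if(x_i)
 \quad\text{is bijective for all $F$-independent $c_1,\dots,c_t\in L$.}
\end{equation}
Choose the pair $(\sigma,f)$ with $d$ minimal. Write $f=\sum_l\theta_lf_l$
with $f_l\in E[\tau]$, where $\theta_1=1,\dots,\theta_t$ is a $K$-basis of
$L$, and hence an $E$-basis of $V$.

\begin{lemma}\label{lem:minimal}
We may assume that $a_0=1$. Moreover:
\begin{enumerate}
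\item the $a_j$ span $V$ over $E$, and in particular $d\ge h$;
\item $\sum_lE[\tau]f_l=E[\tau]$;
\item the exponents occurring in the series $g_l=f_lf_1^{-1}\in E[[\tau]]$,
$l\ge2$, are positive and have greatest common divisor $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A common right factor of the $f_l$ is injective on $E$, hence bijective, and
can be removed without affecting \eqref{eq:star}. By minimality there is no
such factor of positive degree. In particular $a_0\ne0$, and we divide $f$ by
$a_0$. The same argument then gives (2). Taking $c_i\in K$ in \eqref{eq:star}
gives (1).

The constant term of $f_1$ is $1$, and those of the other $f_l$ vanish. Let
$e$ be the greatest common divisor in (3), and let $f_l^\circ$ be the sum of
the terms of $f_l$ with exponent divisible by $e$. From $f_l=g_lf_1$ we get
$f_l^\circ=f_l\psi$ for all $l\ge1$, where $\psi=f_1^{-1}f_1^\circ$. By (2),
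$\psi$ is a polynomial, and comparing degrees and constant terms gives
$\psi=1$. Thus $f$ is a polynomial in $\tau^e$. Since $e\le d<b$ and $b$ is
prime, $\sigma^e$ is again a generator. Minimality forces $e=1$.
\end{proof}

Let $Z$ be the $F$-variety, obtained by restriction of scalars, of the pairs
$(c,x)\in L^t\times E^t$ such that $c$ is a $K$-basis of $L$ and
$\sum c_if(x_i)=0$. We shall find an $F$-point with $x\ne0$, contradicting
\eqref{eq:star}.

Let $\Omega$ be an algebraic closure of $V$. Write
$\Gal(V/F)=\Z/b\times\Z/t\times\Z/r$, with $\sigma=(1,0,0)$, and denote the
conjugates of $a\in V$ by $a^{(i,k,s)}$. We omit $k$ for $a\in E$, and $s$ for
$a\in L$. A point of $Z(\Omega)$ consists of matrices $C_i\in\GL_t(\Omega)$,
with rows $c_{i,k}$, and vectors $x_{i,s}\in\Omega^t$, such that
\begin{equation}\label{eq:split}
 c_{i,k}\cdot\sum_{j=0}^da_j^{(i,k,s)}x_{i+j,s}=0\qquad\text{for all }i,k,s.
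\end{equation}
The group $\Gal(\Omega/F)$ acts on the entries and translates the indices.
Equivalently,
\begin{equation}\label{eq:transfer}
 x_{i,s}=-\sum_{j=1}^dC_i^{-1}\diag_k\bigl(a_j^{(i,k,s)}\bigr)C_i\,x_{i+j,s}.
\end{equation}
Put $W=(\Omega^t)^d$, so that $w=\dim W=td\ge h(h+1)>r$. Let $X_i\in W^r$ have
components $(x_{i,s},\dots,x_{i+d-1,s})$. Then \eqref{eq:transfer} reads
\[
 X_i=A_i(C_i)X_{i+1},\qquad A_i(C)\in\GL(W)^r.
\]
Each component of $A_i(C)$ is a block companion matrix, and its determinant is
independent of $C$. We let $i$ range over $\Z$, so that $A_{i+b}=A_i$.

\begin{lemma}\label{lem:cosets}
There are closed connected subgroups $\cG_i=\cG_{i+b}$ of $\SL(W)^r$ with the
following properties. For all $C,C'\in\GL_t(\Omega)$,
\[
 \cG_i=A_i(C)\cG_{i+1}A_i(C)^{-1},\qquad A_i(C')A_i(C)^{-1}\in\cG_i.
\]
For $m\ge rw^2$, the Zariski closure $P_{i,m}$ of the set of products
$A_i(C_i)\cdots A_{i+m-1}(C_{i+m-1})$, with independent arguments, is a coset
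$\cG_iA$.
\end{lemma}
\begin{proof}
The varieties $P_{i,m}$ are irreducible. Their dimension is nondecreasing in
$m$, and it is independent of $i$ by Galois conjugation. Hence it takes the
same value at $m_0$ and $m_0+1$ for some $m_0\le rw^2$. Equality of the
dimensions at $m$ and $m+1$ gives
\[
 P_{i,m+1}=A_i(C)P_{i+1,m}=P_{i,m}A_{i+m}(C)\qquad\text{for all }i,C.
\]
Then $P_{i,m+2}=P_{i,m+1}A_{i+m+1}(C)$, so these identities hold for all
$m\ge m_0$. Let $\cG_i$ be the stabiliser of $P_{i,m}$ under left
multiplication. It does not depend on $m\ge m_0$, and the two relations in the
statement follow. They show that all products of a given length starting at
$i$ lie in one coset $\cG_iA$. Hence $P_{i,m}=\cG_iA$, so $\cG_i$ is
connected. The determinants are constant on this coset.
\end{proof}

\begin{lemma}\label{lem:group}
The group $\cG_i$ is isomorphic to a power of $\SL(W)$. It has a dense orbit
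$\cO_i$ on $W^r$, with connected stabilisers.
\end{lemma}
\begin{proof}
It suffices to take $i=0$. We first show that $\cG_0$ is irreducible on each
component $W$. Fix the component $s$ and drop it from the notation. Let
$W_0\ne0$ be an invariant subspace. By Lemma~\ref{lem:cosets} there are
subspaces $W_i$, $i\in\Z$, with $W_i=A_i(C)W_{i+1}$ for all $C$. Call $i$
\emph{open} if $W_i$ contains $\Omega^t\times0\times\dots\times0$.

The ring $E[\tau]$ acts on sequences $(x_i)_{i\in\Z}$ in $\Omega^t$ by
$(a\tau^jx)_i=a^{(i)}x_{i+j}$. Power series act in the same way on sequences
which vanish for large $i$. Equation \eqref{eq:split} reads
\[
 c_{i,k}\cdot y_k=0,\qquad y_k=\sum_l\theta_l^{(i,k)}(f_lx)_i.
\]
The vectors $y_k-x_i$, and the vectors $(f_lx)_i$ with $l\ge2$, depend only on
$X_{i+1}$. Suppose that $X_{i+1}\in W_{i+1}$ and that $(f_lx)_i\ne0$ for some
$l\ge2$. The matrix $(\theta_l^{(i,k)})$ is invertible, so the $y_k$ are not
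all equal. For general $x_i$ they are nonzero and not all proportional, and we
can choose a basis of vectors $c_{i,k}\in y_k^\perp$. Thus $X_i\in W_i$ for a
dense set of $x_i$, and $i$ is open. Consequently, if $i$ is not open and
$X_{i+1}\in W_{i+1}$, then $(f_lx)_i=0$ for $l\ge2$, and the recurrence at $i$
is $(f_1x)_i=0$.

If no index were open, a solution of the recurrence through a nonzero vector
of $W_0$ would be killed by every $f_l$. This contradicts
Lemma~\ref{lem:minimal}(2). So let $i$ be open, let $\delta$ be a nonzero
sequence supported at $i$, and put $x=f_1^{-1}\delta$. Descending induction
shows that $X_{i'}\in W_{i'}$ for every $i'$: at an open index $x_{i'}$ may be
arbitrary, and at any other index $(f_1x)_{i'}=0$. Since $f_lx=g_l\delta$, the
index $i-j$ is open for every exponent $j$ occurring in some $g_l$, $l\ge2$.
Iterating and using Lemma~\ref{lem:minimal}(3), we find $d$ consecutive open
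indices. Hence some $W_{i'}$ equals $W$, and so does $W_0$.

Now let $\phi\in\Omega^t$ have first entry zero, and put
$C=I+e_1\phi^{\mathsf T}$. For a diagonal matrix $\Lambda$,
\[
 C^{-1}\Lambda C=\Lambda+e_1\phi^{\mathsf T}(\Lambda_{11}I-\Lambda).
\]
By Lemma~\ref{lem:minimal}(1), the tuples $(a_j^{(0,k,s)})_j$ are different for
different $k$. Hence the elements $A_0(C)A_0(I)^{-1}-1$ form a subspace
$\mathfrak n$ of $\operatorname{Lie}\cG_0$ of dimension $t-1\ge2$. In each
component, $\mathfrak n$ maps injectively to operators whose images lie in one
fixed line.

An irreducible Lie subalgebra of $\mathfrak{sl}(W)$ containing an operator of
rank one is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$ \cite{GQS}. In
$\mathfrak{sp}(W)$, two operators of rank one with the same image are
proportional. Therefore $\operatorname{Lie}\cG_0$ projects onto
$\mathfrak{sl}(W)$ in every component. It is then a direct sum of copies of
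$\mathfrak{sl}(W)$, and each projection is nonzero on exactly one copy. Two
projections of the same copy differ by an automorphism of $\mathfrak{sl}(W)$.
This automorphism is inner, since an outer one would send $\mathfrak n$ to
operators with a common kernel and different images.

Thus $\cG_0\cong\SL(W)^m$ and $W^r\cong W^{r_1}\oplus\dots\oplus W^{r_m}$,
where the $k$-th factor acts diagonally on $W^{r_k}$. Since $r_k\le r<w$, the
group $\SL(W)$ is transitive on independent $r_k$-tuples, with connected
stabilisers.
\end{proof}

\section{Irreducibility}\label{sec:irreducible}

We need to know that long products of dominant maps have irreducible fibres.
Results of this kind are known from the theory of word maps \cite{GH,BG}. We
prove the version that we use.

\begin{lemma}\label{lem:convolution}
Let $\cG$ be a simply connected semisimple group over $\Omega$, and let
$m\ge\dim\cG+2$. Let $\mu_k:Y_k\to\cG$, $1\le k\le m$, be dominant morphisms
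from smooth irreducible varieties. Then the product
$\mu_1\cdots\mu_m:\prod_kY_k\to\cG$ is flat and surjective, with irreducible
fibres.
\end{lemma}
\begin{proof}
The fibre of $\mu_1\mu_2$ over $g$ is the fibre product of $\mu_1$ and
$g\mu_2^{-1}$. Let $M_1$ and $M_2$ be the Galois closures of the algebraic
closures of $\Omega(\cG)$ in $\Omega(Y_1)$ and $\Omega(Y_2)$, with respect to
these two maps. For general $g$ their branch divisors have no common
component. Then $M_1\cap M_2$ defines an \'etale cover of $\cG$, by purity of
the branch locus, and so it is trivial. Hence $M_1$ and $M_2$ are linearly
disjoint, and $\Omega(Y_1)\otimes_{\Omega(\cG)}\Omega(Y_2)$ is a domain. A
general fibre of $\mu_1\mu_2$ thus has exactly one component on which $\mu_1$
is dominant.

Let $Y$ be a component of any fibre of the full product. Its codimension is at
most $\dim\cG<m$. So it is not contained in the product of the critical loci,
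and some $\mu_k$ is smooth at its general point. Then $Y$ has codimension
exactly $\dim\cG$ and dominates $\prod_{l\ne k}Y_l$. Consequently every
$\mu_l$ is smooth at its general point, and we may take $k=2$. Over a general
point of $Y_3\times\dots\times Y_m$, the component $Y$ therefore contains the
distinguished component of a general fibre of $\mu_1\mu_2$. Two such
components would meet in a set of their own dimension, so $Y$ is unique.

The product is onto, because two dense constructible subsets of $\cG$ have
product $\cG$. It is flat, because source and target are smooth and all fibres
have the expected dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Over $\Omega$, the variety $Z$ consists of the tuples
$(C_0,\dots,C_{b-1},X_0)$ with $\mu(C)X_0=X_0$, where
\[
 \mu:\GL_t^b\longrightarrow P_{0,b},\qquad
 \mu(C)=A_0(C_0)\cdots A_{b-1}(C_{b-1}).
\]
Divide the $b$ factors into $rw^2+2$ consecutive blocks of length at least
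$rw^2$. By Lemma~\ref{lem:cosets}, up to a constant factor on the right, $\mu$
is a product of $rw^2+2$ dominant maps to $\cG_0$. By
Lemmas~\ref{lem:group} and~\ref{lem:convolution}, it is flat and surjective
with irreducible fibres. Since $\cO_b=\cO_0$, every element of $P_{0,b}$
preserves $\cO_0$. By Lemma~\ref{lem:group}, the map
\[
 P_{0,b}\times\cO_0\longrightarrow\cO_0\times\cO_0,\qquad(A,X)\longmapsto(AX,X)
\]
is also flat and surjective with irreducible fibres.

These properties are preserved by base change, and such a morphism onto an
irreducible variety has irreducible source. Restrict the second map to the
diagonal and then pull back by $\mu$. It follows that the open subset
$Z^\circ\subseteq Z$ on which $X_0\in\cO_0$ is nonempty and irreducible over
$\Omega$.

On $Z$, the condition $X_0\in\cO_0$ is equivalent to $X_i\in\cO_i$ for all
$i$. The Galois action permutes the varieties $P_{i,m}$, hence the groups
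$\cG_i$ and their dense orbits. Thus $Z^\circ$ is defined over $F$, and it has
an $F$-point $(c,x)$. Here $x\ne0$, and the entries of $c$ are independent
over $K$ and hence over $F$. This contradicts \eqref{eq:star}.
\end{proof}

\section{The associated MRD codes}\label{sec:codes}

Let $U$ be maximum $h$-scattered in $V(r,q^n)$, and put $N=rn/t$. A matrix
whose columns form an $\F_q$-basis of $U$ generates an $[N,r,n-h]_{q^n/q}$ MRD
code \cite{ZZ,MNT}. Its dual is an $[N,N-r,h+2]_{q^n/q}$ MRD code \cite{De}.
Conversely, an $\F_{q^n}$-linear MRD code of length $N\ge n$ with either of
these distances can exist only if $n$ divides $tN$.

\begin{corollary}\label{cor:codes}
Let $q$ be a prime power and $n\ge n_0(h)$. If $n$ divides $tN$ and
\[
 N>\frac{58\,t^2H_t}{\gcd(n,t)}\;n,
\]
then there are $\F_{q^n}$-linear MRD codes of length $N$ with minimum distance
$n-h$, and with minimum distance $h+2$.
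\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:main} with $r=tN/n$.
\end{proof}

For fixed $h$ this bound is linear in $n$, whereas \eqref{eq:GN} gives a
quadratic one. When $t$ divides $n$, it reads $N>58\,tH_t\,n$.

\section{Open problems}\label{sec:open}

The compactness argument of Section~\ref{sec:count} gives neither a value of
$n_0(h)$ nor an explicit faithful polynomial. We do not know whether
Theorem~\ref{thm:main} holds without any restriction on $n$.

Taking $c_i\in K$ shows that a faithful polynomial has degree at least $h$
when $b\ge t$. If generic polynomials of degree exactly $h$ are faithful, then
Proposition~\ref{prop:special} gives all $r>h(h+1)$. This would match
Theorem~\ref{thm:lower} and remove the logarithm. The factor $t/\gcd(n,t)$ in
Theorem~\ref{thm:main} comes from restriction of scalars, and we do not know
whether it is needed.

Finally, does Theorem~\ref{thm:lower} hold for arbitrary subspaces? For $h=2$
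this asks whether $V(4,q^n)$ and $V(5,q^n)$ can fail to contain a maximum
$2$-scattered subspace when $n>6$ is a multiple of $3$.

\end{document}
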